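\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{conv}{Theorem 2$'$}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\caln}{\mathcal N}
\newcommand{\calf}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Escape from a circle and the Riemann hypothesis:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunimovich and Dettmann that the
Riemann hypothesis is equivalent to a small hole asymptotic law for escape
from a circular billiard. Both forms of the law are covered: for one hole,
and for one hole compared with $q$ equally spaced holes. The long time limit
is found by dominated convergence, and the small hole limit by one shift of a
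line of integration. No sum over zeros is needed.
\end{abstract}

\section{Introduction}

A particle in a billiard with holes moves until it first strikes a hole. In a
circle, the probability that this has not happened by time $t$ decays like
$1/t$. The coefficient is determined by the periodic orbits that miss the
holes, and so it has an arithmetic nature. Bunimovich and Dettmann found that
for one hole of length $\Delta$ the coefficient equals
$2/\Delta+O(\Delta^{1/2-\epsilon})$ for every $\epsilon>0$ exactly when the
Riemann hypothesis (RH) holds. They obtained a second criterion by comparing
one hole with $q\ge2$ equally spaced holes. The one and two hole criteria were
announced in \cite{BD1}, and the full result consists of Theorems 4, 4$'$, 5
and 5$'$ of \cite{BD2}. Related computations for the sphere are in \cite{DR}.

The argument of \cite{BD2} has two long parts. The first classifies the
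connected components of the set of surviving orbits, cuts them into pieces and
estimates each piece. The second expands the coefficient in a series of
residues. This requires bounds for the number and the multiplicities of the
zeros of $\zeta$, and contours that pass between the zeros.

Both parts can be avoided. If phase space is magnified by the factor $t$
around a rational rotation number, the surviving set converges to a union of
squares, and it remains to add up their areas. The line of integration in
the Mellin inversion formula can then be stopped before it reaches any zero.
The only consequence of RH that this requires is a weak bound for $1/\zeta$,
which we prove in a few lines.

The converse needs one more step. One must know that a zero off the critical
line really produces a pole of the Mellin transform, and is not cancelled by
the numerator. The absence of cancellation is asserted without proof in
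\cite{BD2}. We prove it from the classical zero-free region and a published
verification of RH up to a finite height. These two facts are used for nothing
else.

Several ideas below are borrowed. The pigeonhole argument and the picture of
slowly precessing orbits appear, without control of the errors, in the arXiv
version of \cite{BD1}. The formulas for the coefficient and the use of its
Mellin transform come from \cite{BD1,BD2}. Relating a smoothed sum of Euler's
function to RH by a contour shift is a standard method; see \cite{V1,DLWX}.
The bound for $1/\zeta$ is a weak form of a theorem of Littlewood
\cite[\S14.2]{T}, and the device of dividing $\log\zeta$ by $\log T$ and using
compactness is also known; see \cite{Tao}. The aim of this paper is to
assemble a complete proof that is much shorter than the original one. No
result of \cite{BD1,BD2} is assumed.

\section{Definitions and standard facts}

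A particle moves with unit speed in the unit disk. A collision is described by
its position $\beta$ on the boundary and the angle $\psi\in(-\pi/2,\pi/2)$
between the outgoing velocity and the inner normal. As in \cite{BD2}, initial
conditions have the distribution $(4\pi)^{-1}\cos\psi\,d\psi\,d\beta$. Put
\[
\beta=2\pi x,\quad \psi=\frac\pi2-\pi\omega,\qquad
x\in\T=\mathbb R/\Z,\quad 0<\omega<1 .
\]
Then the billiard map is $(x,\omega)\mapsto(x+\omega,\omega)$, the time
between collisions is $\ell(\omega)=2\sin\pi\omega$, and the initial
distribution is $\frac\pi4\ell(\omega)\,dx\,d\omega$.

The holes form a nonempty finite union $H\subset\T$ of open arcs. The escape
time is $\ell(\omega)N$, where $N$ is the least $k\ge1$ with $x+k\omega\in H$.
Thus the set of initial conditions surviving until time $t$ is
\[
\caln_t=\{(x,\omega)\in\T\times(0,1):\ x+k\omega\notin H
\text{ for all integers } 1\le k\le t/\ell(\omega)\}.
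\]
Let $P(t)$ be its probability. For $q\ge1$ equally spaced holes of length
$\Delta=2\pi h$ we have $H=(0,h)+\frac1q\Z$, and we write $P_q(t,\Delta)$
for $P(t)$.

As usual $\phi$ and $\mu$ are the functions of Euler and M\"obius, and
$a_+=\max(a,0)$. We use the Euler product and the functional equation of
$\zeta$, and the unconditional bound
\begin{equation}\label{growth}
\zeta(\sigma+i\tau)=O(|\tau|)\qquad(\sigma\ge-\tfrac12,\ |\tau|\ge1),
\end{equation}
which follows from the functional equation and the Phragm\'en--Lindel\"of
principle \cite[\S5.1]{T}. For the converse we also use two published facts
about a zero $\rho$ of $\zeta$ with $\gamma=\Im\rho>0$.
\begin{itemize}
\item[(A)] If $\gamma\le3\cdot10^7$, then $\Re\rho=\frac12$ \cite{B}.
\item[(B)] If $\gamma\ge3\cdot10^7$, then $1-\Re\rho\ge1/(35\log\gamma)$.
\end{itemize}
Statement (B) is the zero-free region of de la Vall\'ee Poussin with a
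generous constant. It is proved in \cite{K} with a constant smaller than $6$
in place of $35$.

\section{Location of the orbits surviving until time $t$}

Fix $h\in(0,1)$ such that $H$ contains an open arc of length $h$. Let $\calf$
be the finite set of fractions in $[0,1]$ with denominator at most
$\lceil1/h\rceil$.

\begin{lem}\label{window}
If $(x,\omega)\in\caln_t$, then $|\omega-r|<4/t$ for some $r\in\calf$.
\end{lem}

\begin{proof}
By Dirichlet's approximation theorem there is $r=m/n\in\calf$ with
$d=|n\omega-m|<h$. We may assume that $d>0$. The points $x+jn\omega$,
$1\le j\le\lceil1/d\rceil$, cut $\T$ into arcs of length at most $d<h$, so one
of these points lies in $H$. Hence $N\le2n/d=2/|\omega-r|$, and
$t<\ell(\omega)N\le4/|\omega-r|$.
\end{proof}

\section{Probability of survival for long times}

For a rational number $r$, call the components of $\T\setminus(H+\Z r)$ the
\emph{gaps} of $r$. They are finitely many closed arcs, possibly single
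points. There are no gaps if the denominator of $r$ exceeds $1/h$, so the sum
in the next statement is finite.

\begin{thm}\label{longtime}
For any nonempty finite union $H$ of open arcs,
\begin{equation}\label{gaps}
\lim_{t\to\infty}tP(t)=\pi\sum_{r\in\Q/\Z}\sin^2(\pi r)
\sum_{J\text{ a gap of }r}|J|^2 .
\end{equation}
\end{thm}

\begin{proof}
For large $t$ the intervals $|\omega-r|<4/t$, $r\in\calf$, are disjoint.
Substitute $\omega=r+u/t$ in each of them. By Lemma~\ref{window},
\begin{equation}\label{zoom}
tP(t)=\frac\pi4\sum_{r\in\calf}\int_{-4}^4\int_\T
\ell(r+u/t)\,\mathbf 1_{\caln_t}(x,r+u/t)\,dx\,du .
\end{equation}
The integrands are bounded by $2$, so by dominated convergence it suffices to
find their limits almost everywhere. For $r=0$ and $r=1$ the limit is $0$.

Let $0<r<1$ have denominator $n$. Fix $(x,u)$ and put $v=u/\ell(r)$. The
collisions up to time $t$ take place at the points
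\[
x+kr+u\,\frac kt,\qquad 1\le k\le\frac t{\ell(r+u/t)} .
\]
When $k$ runs through one residue class modulo $n$, the point $kr\in\T$ stays
fixed, while $k/t$ runs in steps of $n/t$ through an interval that tends to
$[0,1/\ell(r)]$. So the set of collision points converges, in the Hausdorff
metric, to $I+\Z r$, where $I=\{x+\lambda v:0\le\lambda\le1\}\subset\T$.

If $I$ lies in the interior of a gap, this limit set is at positive distance
from $H$, and the indicator in \eqref{zoom} is $1$ for all large $t$. If $I$
is not contained in a gap, the limit set meets the open set $H$, and the
indicator is $0$ for all large $t$. In the remaining case $x$ or $x+v$ is an
endpoint of a gap, which happens only on a null set.

Regard a gap $J$ as an interval of the real line. The condition $I\subset J$
says that $(x,x+v)$ belongs to the square $J\times J$. The pairs $(x,u)$ that
satisfy it therefore have area $\ell(r)|J|^2$, and they all have $|u|\le2$.
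Hence the contribution of $r$ to \eqref{zoom} tends to
$\frac\pi4\ell(r)^2\sum_J|J|^2$, which proves \eqref{gaps}.
\end{proof}

\section{Small holes and the Mellin transform}

From now on there are $q\ge1$ equally spaced holes. Put
$C_q(h)=\lim_{t\to\infty}tP_q(t,2\pi h)$ for $0<h<1$, and $C_q(h)=0$ for
$h\ge1$. Let $\delta_1=1$, and $\delta_q=0$ for $q\ge2$.

\begin{lem}\label{mellin}
The function $C_q$ is continuous on $(0,\infty)$, and for $\Re s>1$
\begin{equation}\label{F}
\int_0^1C_q(h)h^{s-1}\,dh=F_q(s):=
\frac{\pi\,(q^{-s}\zeta(s)-\delta_q)}{s(s+1)(s+2)\,\zeta(s+1)},
\end{equation}
the integral being absolutely convergent.
\end{lem}

\begin{proof}
Group the terms of \eqref{gaps} by the denominator $n$ of $qr$. Since
$\Z r+\frac1q\Z=\frac1{qn}\Z$, the inner sum equals
$qn(\frac1{qn}-h)_+^2$. There are $q\phi(n)$ points $r\in\Q/\Z$ with a given
$n$, and the sum of $e^{2\pi ir}$ over them is $\delta_q\mu(n)$. Indeed, for
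$q=1$ it is the sum of the primitive $n$th roots of unity, and for $q\ge2$ the
set of these $r$ is invariant under translation by $1/q$. As
$2\sin^2\pi r=1-\cos2\pi r$, we get
\begin{equation}\label{C}
C_q(h)=\frac\pi2\sum_{n\ge1}\frac{\phi(n)-\delta_q\mu(n)}n\,(1-qnh)_+^2 .
\end{equation}
This sum is locally finite, hence continuous. For $\Re s>1$ absolute
convergence allows us to integrate it term by term, and \eqref{F} follows from
\begin{gather*}
\int_0^1(1-qnh)_+^2\,h^{s-1}dh=\frac{2(qn)^{-s}}{s(s+1)(s+2)},\\
\sum_{n\ge1}\frac{\phi(n)}{n^{s+1}}=\frac{\zeta(s)}{\zeta(s+1)},\qquad
\sum_{n\ge1}\frac{\mu(n)}{n^{s+1}}=\frac1{\zeta(s+1)}.\qedhere
\end{gather*}
\end{proof}

\section{Equally spaced holes and the Riemann hypothesis}

We first bound the denominator of $F_q$ from below.

\begin{lem}\label{vitali}
Assume RH and let $0<\epsilon<\frac12$. Then for all sufficiently large
$|T|$ we have $|\zeta(\sigma+iT)|\ge|T|^{-1/2}$ throughout
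$\frac12+\epsilon\le\sigma\le3$.
\end{lem}

\begin{proof}
By conjugation we may take $T\ge2$. In the rectangle
$R=\{\frac12<\Re z<4,\ |\Im z|<1\}$ the function $\zeta(z+iT)$ has no zero and
no pole. So the logarithm given by the Euler product continues to all of $R$,
and
\[
f_T(z)=\exp\left(\frac{\log\zeta(z+iT)}{\log T}\right)
\]
is holomorphic there. By \eqref{growth},
$|f_T(z)|=|\zeta(z+iT)|^{1/\log T}$ is bounded uniformly in $z$ and $T$. For
$\Re z>2$ we have $|\log\zeta(z+iT)|\le\log\zeta(2)$, so $f_T(z)\to1$ as
$T\to\infty$. By Vitali's convergence theorem, $f_T\to1$ uniformly on compact
subsets of $R$. In particular $|f_T|\ge e^{-1/2}$ on
$[\frac12+\epsilon,3]$ for large $T$, and this is the claim.
\end{proof}

\begin{thm}\label{main}
Assume RH. Then for every $\alpha>0$ and every $q\ge2$,
\begin{align}
\lim_{\Delta\to0}\lim_{t\to\infty}\Delta^{\alpha-1/2}
\,[\,tP_1(t,\Delta)-2/\Delta\,]&=0,\label{one}\\
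\lim_{\Delta\to0}\lim_{t\to\infty}\Delta^{\alpha-1/2}
\,t\,[\,P_1(t,\Delta)-qP_q(t,\Delta)\,]&=0.\label{many}
\end{align}
\end{thm}

\begin{proof}
Let $q\ge1$ and $0<\epsilon<\min(\alpha,\frac12)$. Under RH the entire
function $s\zeta(s+1)$ has no zeros in $\Re s>-\frac12$. So the only pole of
$F_q$ in this half-plane is the simple pole at $s=1$, with residue
$\pi/(6q\zeta(2))=1/(\pi q)$. By \eqref{growth} and Lemma~\ref{vitali},
$F_q(\sigma+i\tau)=O(|\tau|^{-3/2})$ as $|\tau|\to\infty$, uniformly for
$-\frac12+\epsilon\le\sigma\le2$. We may therefore invert \eqref{F} on the
line $\Re s=2$ and move that line to the left:
\[
C_q(h)=\frac1{\pi qh}+\frac1{2\pi i}\int_{\Re s=-1/2+\epsilon}F_q(s)h^{-s}\,ds
=\frac1{\pi qh}+O(h^{1/2-\epsilon}).
\]
Since $1/(\pi h)=2/\Delta$ and $\epsilon<\alpha$, both \eqref{one} and
\eqref{many} follow.
\end{proof}

For the converse we need to control the numerator of $F_q$ at the zeros of its
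denominator.

\begin{lem}\label{nocancel}
If $\zeta(\rho)=0$, $\Re\rho\ge\frac12$ and $\Im\rho\ge3\cdot10^7$, then
$|\zeta(\rho-1)|>1$.
\end{lem}

\begin{proof}
Write $s=\rho-1=-\eta+i\gamma$. By (B),
$1/(35\log\gamma)\le\eta\le\frac12$. The factors in the functional equation
\[
\zeta(s)=2(2\pi)^{s-1}\cdot\sin\frac{\pi s}2\cdot\Gamma(1-s)\cdot\zeta(1-s)
\]
satisfy
\begin{gather*}
|2(2\pi)^{s-1}|\ge2(2\pi)^{-3/2},\qquad
\Bigl|\sin\frac{\pi s}2\Bigr|\ge\sinh\frac{\pi\gamma}2,\\
|\Gamma(1-s)|\ge\Gamma(1+\eta)\,|\Gamma(1+i\gamma)|
\ge0.88\sqrt{\frac{\pi\gamma}{\sinh\pi\gamma}},\\
|\zeta(1-s)|^{-1}\le\zeta(1+\eta)\le1+1/\eta .
\end{gather*}
For the gamma factor we used that $\Gamma>0.88$ on the positive axis, and that
$|\Gamma(a+i\gamma)/\Gamma(a)|^2=\prod_{k\ge0}(1+\gamma^2/(a+k)^2)^{-1}$
increases with $a>0$. The product of the first three lower bounds is
$\frac{0.88}{2\pi}\sqrt{\gamma\tanh(\pi\gamma/2)}>\sqrt\gamma/8$. Hence
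\[
|\zeta(s)|>\frac{\sqrt\gamma}{8(1+35\log\gamma)} .
\]
The right side exceeds $5400/4900>1$ at $\gamma=3\cdot10^7$, and it increases
from there on.
\end{proof}

\begin{conv}
Suppose that \eqref{one} holds for every $\alpha>0$, or that for some $q\ge2$
relation \eqref{many} holds for every $\alpha>0$. Then RH is true.
\end{conv}

\begin{proof}
Put $E(h)=C_1(h)-1/(\pi h)$ in the first case and $E(h)=C_1(h)-qC_q(h)$ in the
second. This function is continuous on $(0,1]$ and is $O(h^{1/2-\alpha})$ for
every $\alpha>0$. Therefore $G(s)=\int_0^1E(h)h^{s-1}dh$ is holomorphic in
$\Re s>-\frac12$. By Lemma~\ref{mellin} and analytic continuation, in this
half-plane
\begin{equation}\label{G}
\frac{\pi\,(c(s)\zeta(s)-1)}{s(s+1)(s+2)\,\zeta(s+1)}=
\begin{cases}
G(s)+\dfrac1{\pi(s-1)}&\text{in the first case},\\[1ex]
G(s)&\text{in the second},
\end{cases}
\end{equation}
where $c(s)=1$ and $c(s)=1-q^{1-s}$ respectively.

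Suppose that RH fails. The nontrivial zeros are nonreal and symmetric about
the real axis and the critical line, so there is a zero $\rho$ with
$\frac12<\Re\rho<1$ and $\Im\rho>0$. By (A), $\Im\rho>3\cdot10^7$. At
$s=\rho-1$ we have $|q^{1-s}|>2$ in the second case, so $|c(s)|\ge1$ in both
cases. Lemma~\ref{nocancel} now gives $|c(s)\zeta(s)|>1$. Thus the left side
of \eqref{G} has a pole at $\rho-1$, while the right side is holomorphic
there. This contradiction proves RH.
\end{proof}

\section{Concluding remarks}

Theorems \ref{main} and 2$'$ together give Theorems 4, 4$'$, 5 and 5$'$ of
\cite{BD2}; the case $q=2$ is the comparison of one hole with two opposite
holes. Theorem~\ref{longtime} also contains the long time formula of
\cite[Theorem 2]{BD2} for two holes at an arbitrary angle. The series over all
residues \cite[Theorem 3]{BD2}, through which the original proof passes, is
neither used nor reproved here.

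The condition $\alpha>0$ cannot be relaxed to $\alpha=0$, whether or not RH
holds. By Hardy's theorem \cite[Chapter 10]{T} there is a zero $\rho$ on the
critical line with $\Im\rho\ge3\cdot10^7$. Lemma~\ref{nocancel} applies to it,
so the left side of \eqref{G} has a pole at $\rho-1$. But $E(h)=o(h^{1/2})$
would give $G(\rho-1+\epsilon)=o(1/\epsilon)$ as $\epsilon\downarrow0$, which
excludes a pole.

A machine-checked proof of RH was announced in November 2026; see the account
in \cite{V2}. Nothing above depends on it. Granting it, \eqref{one} and
\eqref{many} hold unconditionally, and their proof ends with
Theorem~\ref{main}, without Lemma~\ref{nocancel} or the facts (A) and (B).

\end{document}
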